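\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{para}[thm]{}

\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\al{\alpha}\def\ga{\gamma}\def\Ga{\Gamma}\def\la{\lambda}\def\La{\Lambda}
\def\vp{\varphi}\def\ep{\varepsilon}\def\si{\sigma}\def\de{\delta}\def\Om{\Omega}
\def\hM{\widehat M}\def\cN{\mathcal N}\def\cH{\mathcal H}\def\cC{\mathcal C}
\def\id{\mathrm{id}}\def\pr{\mathrm{pr}}
\DeclareMathOperator{\Diff}{Diff}\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Aff}{Aff}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sect}{Sect}\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Sm}{Sm}

\begin{document}

\title[Non-singular closed one-forms]{Non-singular closed one-forms in an irrational class,\\ a splitting phenomenon}
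\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the space $\Om_u$ of closed one-forms without zeroes in a cohomology class $u$ of a closed manifold. When $u$ is irrational the leaves are dense, and the approach to $\Om_u$ by Morse--Novikov theory runs into homoclinic bifurcations. We show by another method that such a form is determined, with any number of parameters, by its monodromy, that is, by the action up to controlled isotopy of its periods on its leaves. Suppose that $u$ is pulled back from a totally irrational class by a fibration over a torus. We deduce that a union of components of $\Om_u$ splits, up to homotopy, into two factors which do not depend on $u$. This union is all of $\Om_u$ when the dimension is at least six and one $K$-group of the fibre vanishes. For the torus $T^n$, $n\ge6$, the factors are $\Top(T^n)/\Aff(T^n)$ and the space of maps from $T^n$ to an $n$-fold delooping of the pseudo-isotopy space of $D^{n-1}$. No stable range is involved.
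\end{abstract}

\maketitle

\section{Introduction}

\begin{para}{\sc The isotopy problem.}
Let $M$ be a closed connected $n$-manifold and let $u\in H^1(M;\R)$ be non-zero. Denote by $\Om_u$ the space of closed one-forms in the class $u$ which have no zero. If $\Om_u$ is not empty, then $M$ fibres over the circle \cite{tischler}. For $n\ge 6$, Latour \cite{latour} determined when $\Om_u$ is non-empty. The next question is to describe its components, which by Moser's method \cite{moser} are the isotopy classes of forms, and more generally its homotopy type.

In dimension three $\Om_u$ is connected, by the theorem of Laudenbach and Blank \cite{lb}. When $u$ is rational, $\Om_u$ is essentially a space of fibrations, and pseudo-isotopy theory applies to their compact fibres \cite{la76,kinsey}. When $u$ is irrational there is no compact leaf to cut along. Sikorav \cite{sikorav} studied conjugacy and isotopy classes on tori of dimension at least six. Moraga Ferr\'andiz \cite{thesis,moraga} proposed to join two forms by a generic path and to extract from it an obstruction like that of Hatcher and Wagoner \cite{hw}.

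Our starting point is the paper of Laudenbach and Moraga Ferr\'andiz \cite{lm}, which analyses the new accident met by such a path, a homoclinic orbit of the gradient. Crossing it may multiply the incidence coefficients by an infinite series, and with two parameters a homoclinic stratum gives birth to another one of double length. This shows how intricate a Cerf theory with many parameters would be. We reach the homotopy type of $\Om_u$ by a route on which the forms never acquire zeroes.
\end{para}

\begin{para}{\sc Monodromy.}
Let $\al\in\Om_u$. Its group of periods $\Ga$ is free abelian of some rank $r$. We regard $\Ga$ as a lattice in $E=\Ga\otimes\R$, and we denote by $\la:E\to\R$ the linear form extending the inclusion $\Ga\subset\R$. Thus $\la$ is injective on $\Ga$. Let $\hM\to M$ be the covering with group $\Ga$ and let $f$ be a primitive of $\al$ on $\hM$. Choose a smooth map
$$p:\hM\to E,\qquad p(\ga y)=p(y)+\ga,\qquad \la p=f.$$
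We write composition by juxtaposition. Two equivariant maps $\hM\to E$ differ by a bounded map, so the choice of $p$ will not matter.

Let $(M',\al')$ be a second pair with the same group of periods. The \emph{size} of a diffeomorphism $\xi:\hM\to\hM'$ is $\|\xi\|=\sup|p'\xi-p|$, and $\xi$ is \emph{bounded} if its size is finite. Let $I$ be the space of bounded diffeomorphisms such that $f'\xi=f$. The group $\Ga$ acts on $I$ by conjugation. Its fixed points are the lifts of the diffeomorphisms $M\to M'$ which pull $\al'$ back to $\al$, once these are adjusted by a flow transverse to the leaves so as to match the primitives.

For a space $X$ with an action of $\Ga$, let $X^{h\Ga}$ be the space of smooth equivariant maps $E\to X$. We call them \emph{sections}. They are the homotopy fixed points of the action, and the constant ones form the fixed set $X^\Ga$. A section $(\xi_x)_{x\in E}$ of $I$ is an identification of the leaves which commutes with $\Ga$ up to coherent bounded isotopies. For $r=1$ it amounts to a conjugacy, up to isotopy, between the monodromies of two fibrations.

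A section of $I$ is \emph{uniform} if each derivative of positive order of the maps $(x,y)\mapsto\xi_x^{\pm1}(y)$ is bounded, for metrics lifted from $M$ and $M'$. We say that $\al$ has \emph{product leaves} if there are a closed manifold $K$ and a diffeomorphism $q:\hM\to K\times E$ such that $\pr_E\,q-p$ is bounded and $\la\,\pr_E\,q=f$.

\begin{thm}\label{thmA}${}$
\begin{enumerate}
\item For all pairs $(M,\al)$ and $(M',\al')$, the inclusion of $I^\Ga$ into the space of uniform sections is a weak homotopy equivalence. In particular, the two pairs are diffeomorphic if and only if a uniform section exists.
\item If $r\le2$, or if $\al$ has product leaves, the inclusion $I^\Ga\subset I^{h\Ga}$ is a weak homotopy equivalence.
\end{enumerate}
\end{thm}
\end{para}

\begin{para}{\sc The splitting phenomenon.}
Let $D$ be the group of all bounded diffeomorphisms of $\hM$. Its subgroup $D^\Ga$ consists of lifts of diffeomorphisms of $M$. We set
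$$\cN(M)=\text{homotopy fibre of } D^\Ga\to D^{h\Ga}.$$
This group depends only on the covering $\hM\to M$, that is, on the kernel of $u$.

Let $S$ be the space of functions $f\vp$, $\vp\in D$, with the action $\ga\cdot F=F\ga^{-1}+\la(\ga)$. Let $\Om_u^\al\subset\Om_u$ consist of the forms whose primitives belong to $S$. It is a union of components of $\Om_u$, and $S^\Ga\cong\R\times\Om_u^\al$. So the inclusion $S^\Ga\subset S^{h\Ga}$ defines a \emph{scanning map} $\Om_u^\al\to S^{h\Ga}$.

For a closed manifold $K$, let $\cH_r(K)$ be the quotient of the group $\Diff^b(K\times\R^r)$ of bounded diffeomorphisms by the subgroup preserving the last coordinate. This subgroup retracts by deformation onto $\Diff^b(K\times\R^{r-1})$. Hence $\cH_r(K)$ is the quotient familiar from bounded pseudo-isotopy theory \cite{ah,ww}. Finally, let $\Wh_j(\pi)$ stand for $\Wh(\pi)$ if $j=1$, for $\widetilde K_0(\Z\pi)$ if $j=0$, and for $K_j(\Z\pi)$ if $j<0$.

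\begin{thm}\label{thmB}${}$
\begin{enumerate}
\item If $r\le 2$, or if $\al$ has product leaves, every non-empty homotopy fibre of the scanning map is weakly equivalent to $\cN(M)$.
\item Assume that $\al$ is the pull-back of $\la$ by a smooth fibration $M\to T=E/\Ga$ with fibre $K$. Then there is a weak homotopy equivalence
$$\Om_u^\al\ \simeq\ \cN(M)\times\Sect\bigl(T;\cH_r(K)\bigr),$$
where the last factor is the space of sections of the associated bundle with fibre $\cH_r(K)$. Every element of $\pi_k\cN(M)$, $k\ge0$, becomes trivial on the finite covering $\hM/N\Ga$ for $N$ large.
\item If, in addition, $n\ge6$ and $\Wh_{2-r}(\pi_1K)=0$, then $\Om_u^\al=\Om_u$.
\end{enumerate}
\end{thm}

The right-hand side in (2) does not involve $\la$. Thus, for a given fibration, \emph{all totally irrational classes of the base yield the same homotopy type}. The $K$-group in (3) vanishes, for instance, when $\pi_1K$ is trivial or free abelian.
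\end{para}

\begin{para}{\sc The torus.}
Let $\Top_1(T^n)\cong\Top(T^n)/\Aff(T^n)$ be the group of homeomorphisms of $T^n$ which fix the origin and induce the identity of $\pi_1$. Define $\Diff_1(T^n)$ likewise. Let $Y_n$ be the homotopy fibre of
$$\Top(n-1)/O(n-1)\to\Top(n)/O(n).$$
For $n\ge 6$ it is $n$-connected, and its $n$-fold loop space is the smooth pseudo-isotopy space $P(D^{n-1})$.

\begin{thm}\label{thmC}
Let $u\in H^1(T^n;\R)$ be injective on $H_1(T^n;\Z)$ and let $\al$ be its linear representative.
\begin{enumerate}
\item If $n\ge6$, then $\Om_u\simeq\Top_1(T^n)\times\Map(T^n,Y_n)$. Hence $\pi_0\Om_u$ is in bijection with $\pi_0\Top_1(T^n)\cong(\Z/2)^\infty$, and for every $k\ge1$
$$\pi_k\Om_u\ \cong\ \pi_k\Top_1(T^n)\ \oplus\ \bigoplus_{0\le j<k}H_j\bigl(T^n;\pi_{k-j}P(D^{n-1})\bigr).$$
When $n$ is large compared with $k$, this gives
$$\pi_k\Om_u\otimes\Q\ \cong\ \bigoplus_{i\ge1}H_{k+1-4i}(T^n;\Q).$$
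\item If $n=4$, the map $\vp\mapsto\vp^*\al$ is a weak equivalence from $\Diff_1(T^4)$ onto a union of components of $\Om_u$.
\end{enumerate}
\end{thm}

It follows from the preprint of Lou and Zhang \cite[Theorem A]{lz} that $\pi_0\Diff_1(T^4)$ is infinite. With (2), this yields infinitely many isotopy classes in every totally irrational class of $T^4$.
\end{para}

\begin{para}{\sc A key fact.}\label{key}
When an isotopy is cut off by multiplying its generating field by a bump function, points may drift very far along the region where this function varies. This happens even if the original isotopy has small size, provided it is long enough. The following fact, proved in Appendix \ref{app}, removes the drift.
\begin{itemize}
\item[]\emph{An isotopy of $K\times\R^r$ of small size $b$ can be cut off near a cube so that its size is at most $cb$, where $c$ depends only on $r$.}
\end{itemize}
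It allows us to make constant, one cube after another, any section of small size. Irrationality enters only once. Since $\la$ is injective on $\Ga$, the torus $T$ contains embedded boxes as long as we like in the directions of $\ker\la$. At the scale of such boxes, a bounded diffeomorphism which preserves the leaves is small.
\end{para}

\begin{remarks}${}$

\noindent 1) Several ideas come from elsewhere. Scanning by bounded automorphisms is modelled on the classification of approximate fibrations by Hughes, Taylor and Williams \cite{htw}. The first step of the appendix is the furling trick of Edwards and Kirby \cite{ek}, akin to Siebenmann's twist gluing \cite{sieb}. Long and thin cells are a tool of Farrell and Jones \cite{fj}. For $r=1$, splittings of this kind are in the line of \cite{burghelea,kinsey}, and for $\pi_0\Om_u$ on $T^n$ one should compare \cite{sikorav}. We know of no earlier determination of the homotopy type of $\Om_u$ for an irrational class in dimension greater than three.

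\smallskip
\noindent 2) The problem is not solved here for all manifolds. When $r\ge3$ and the leaves are not products, we only prove Theorem \ref{thmA} (1), and we do not know whether uniformity can be dropped. We identify $\cN(M)$ only for tori. In general we expect it to be governed, in the stable range, by the Nil terms of algebraic $K$-theory, but we neither prove nor use this.
\end{remarks}

\section{Cubes, cut-off and rigidification}

\subsection{\sc Smooth families.}
Our spaces are diffeological: they come with a notion of smooth family. A family of bounded diffeomorphisms parametrized by a manifold $P$ is smooth if it is smooth as a map on $P\times\hM$ and its size is locally bounded on $P$. A family in $S$ is smooth if it is locally of the form $f\vp_a$ for a smooth family $\vp_a$ in $D$, which we call a \emph{lift}. A family in $X^{h\Ga}$ is smooth if it is so as a family in $X$ parametrized by $P\times E$. For uniform sections we also ask that each derivative in $(x,y)$ be bounded locally uniformly on $P$.

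The homotopy type of such a space is that of its smooth singular complex. For $\Om_u$, $D^\Ga$ and $I^\Ga$ it is the usual one, by smooth approximation. We use the following standard facts.
\begin{itemize}
\item[(F1)] Diffeological principal bundles over $\R^k$ are trivial. Groups and homogeneous spaces have Kan singular complexes, and the projection of a group onto a homogeneous space is a Kan fibration \cite{cw}.
\item[(F2)] Homotopy groups, mapping spaces and section spaces over manifolds may be computed with smooth families \cite[\S2.4]{mw}, \cite{bbp}. In particular, $X^{h\Ga}$ is the homotopy fixed point space. Moreover, an inclusion $X'\subset X$ is a weak equivalence provided that every smooth family in $X$ parametrized by a compact manifold can be smoothly deformed into $X'$, the members which lie in $X'$ remaining in $X'$.
\end{itemize}

\subsection{\sc Admissible coordinates.}
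Linear coordinates $z=(z_1,\dots,z_r)$ on $E$ are \emph{admissible} if $z_r$ is a positive multiple of $\la$ and every non-zero element of $\Ga$ has sup norm greater than $10$. We write $Q_\rho(w)$ for the closed cube of centre $w$ and radius $\rho$ in this norm, and $Q_\rho=Q_\rho(0)$. A point $y$ lies \emph{over} a set if $p(y)$ belongs to it. We also fix a splitting $E=V\oplus\R$, where $V=\ker\la$ and the second projection is $\la$, and linear coordinates $v$ on $V$.

\begin{lemma}\label{cubes}${}$
\begin{enumerate}
\item For every $R>0$, the coordinates $(v/R,\la/J)$ are admissible when $J>0$ is small enough.
\item Given admissible coordinates, there is a $\Ga$-invariant discrete set of \emph{centres} $w\in E$, coloured $\Ga$-invariantly with $m=21^r$ colours, such that the cubes $Q_1(w)$ cover $E$ and the cubes $Q_5(w)$ of any one colour are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
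(1) Only finitely many elements of $\Ga$ satisfy $|v|\le10R$ and $|\la|\le1$, and $\la$ vanishes on none of them except $0$.

(2) Take a maximal $\Ga$-invariant set whose points are at mutual distance at least $1$. By maximality the cubes $Q_1(w)$ cover $E$. By comparing volumes, each centre has fewer than $21^r$ other centres within distance $10$, and by admissibility none of these lies in its orbit. Colour the finitely many orbits one after another.
\end{proof}

\subsection{\sc Cut-off.}
Here is the precise form of the key fact, together with a variant for $r=2$ which needs no product structure.

\begin{prop}\label{cut}
There is $c=c(r)\ge3$ with the following property. Let $p:N\to\R^r$ be a smooth proper map and let $(k_t)_{t\in[0,1]}$ be an isotopy of $N$ with $k_0=\id$ and $\|k_t\|\le b\le1/c$. Assume that one of the following holds.
\begin{itemize}
\item[(A)] There is a diffeomorphism $q:N\to K\times\R^r$, with $K$ closed, such that $|zq-p|\le b$, where $z$ is the projection to $\R^r$. Set $\zeta=z_rq$.
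\item[(B)] We have $r=2$ and every $k_t$ preserves the coordinate $\zeta=p_2$.
\end{itemize}
Then there is an isotopy $(h_t)$ with $h_0=\id$ such that:
\begin{itemize}
\item[(a)] $\|h_t\|\le cb$;
\item[(b)] $h_1=k_1$ over $Q_2$, and $h_t=\id$ over the complement of $Q_5$;
\item[(c)] if all $k_t$ are the identity (resp.\ preserve $\zeta$) at every point over $Q_{cb}(p(y))$, then all $h_t$ fix $y$ (resp.\ $\zeta h_t(y)=\zeta(y)$).
\end{itemize}
If $k_t$, $q$ and $b$ depend smoothly on a parameter in a manifold, possibly non-compact, then $h_t$ may be chosen to do so.
\end{prop}

\begin{proof}
Case (A) is treated in Appendix \ref{app}. In case (B), let $\chi$ be a bump function equal to $1$ on $[-3,3]$ and to $0$ outside $[-3-b,3+b]$. Multiply the generating field of $k_t$ by $\chi(p_1)$. The result preserves $\zeta$ and has compact support in each level, so it generates an isotopy $h'_t$. Points with $|p_1|\le3-b$ follow $k_t$, and points with $|p_1|\ge3+b$ are fixed. By injectivity the other points stay in the region $3-2b\le|p_1|\le3+b$, and by continuity $p_1$ keeps its sign. Hence $\|h'_t\|\le3b$. Set $h_t(y)=h'_{t\beta(\zeta(y))}(y)$, where $\beta$ is a bump function equal to $1$ on $[-2,2]$ and to $0$ outside $[-3,3]$. Property (c) holds because the field vanishes at any point fixed by all $k_t$.
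\end{proof}

\subsection{\sc Rigidification of small sections.}
We identify $E$ with $\R^r$ by admissible coordinates. Consider a smooth family $(\xi_x)_{x\in E}$ of maps from $\hM$ to a manifold on which $\Ga$ acts, and a smooth family $(\psi_x)_{x\in E}$ in $D$, such that
\begin{equation}\label{data}
\xi_{x+\ga}=\ga\xi_x\ga^{-1},\qquad \xi_x=\xi_0\psi_x,\qquad\psi_0=\id,\qquad\|\psi_x\|\le b .
\end{equation}
No equivariance is required of $\psi$. We allow three situations.
\begin{itemize}
\item[(I)] The $\xi_x$ are diffeomorphisms, and $\hM$ has a chart $q$ as in (A).
\item[(II)] The $\xi_x$ are diffeomorphisms, $r=2$, and the $\psi_x$ preserve $f=\la p$.
\item[(III)] The $\xi_x$ are real functions, $\Ga$ acts on $\R$ through $\la$, and $\hM$ has a chart $q$ as in (A) with $\xi_0=\la zq$.
\end{itemize}

\begin{prop}\label{rigid}
There are $\de>0$ and $C$, depending only on $r$, such that if $b\le\de$ there is a smooth path $(H_t)$ in $D^{h\Ga}$, starting at the identity, with the following properties.
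\begin{enumerate}
\item $\|H_{t,x}\|\le Cb$, and $\xi_xH_{1,x}$ does not depend on $x$.
\item If $\xi_x$ does not depend on $x$, then $\xi_xH_{t,x}=\xi_x$ for all $t$.
\item The $H_{t,x}$ preserve $f$ in situation {\rm(II)}, and also in situation {\rm(I)} if $\la zq=f$ and the $\psi_x$ preserve $f$.
\end{enumerate}
The statement holds with smooth parameters, on which $q$ and $b$ may depend.
\end{prop}

\begin{proof}
We treat the colours of Lemma \ref{cubes} in turn. Let us describe one step. Put $k_{t,x}=\psi_{tx}^{-1}$, so that $\xi_{tx}k_{t,x}=\xi_0$. Choose one centre $w$ in each orbit of the current colour. Apply Proposition \ref{cut} with origin at $w$ and with $x$ as a parameter. We get isotopies $h^w_{t,x}$. Define
$$H_{t,x}=\ga\,h^w_{t,x-\ga}\,\ga^{-1}\quad\text{over } Q_5(w+\ga),$$
and $H_{t,x}=\id$ elsewhere. These cubes are disjoint, so $H_t$ is a path in $D^{h\Ga}$ of size at most $cb$. Over $Q_2(w)$ we have $\xi_xH_{1,x}=\xi_0$. By equivariance, $\xi_xH_{1,x}$ is independent of $x$ over all cubes of radius $2$ of the current colour.

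We must check that the earlier steps are not undone. Suppose that $\xi_x$ is independent of $x$ over $Q_{(c+1)b}(p(y))$. We claim that
\begin{equation}\label{kept}
\xi_xH_{t,x}(y)=\xi_x(y)\quad\text{for all }t\text{ and }x.
\end{equation}
By equivariance we may assume that $y$ lies over $Q_5(w)$ for one of the chosen centres. If $y'$ lies over $Q_{cb}(p(y))$, then $\xi$ is independent of its parameter at the point $k_{t,x}(y')$, whence
$$\xi_0k_{t,x}(y')=\xi_{tx}k_{t,x}(y')=\xi_0(y').$$
In situations (I) and (II) this says that $k_{t,x}$ fixes $y'$. In situation (III) it says that $k_{t,x}$ preserves $\zeta$ at $y'$. In all cases (c) gives $\xi_0h^w_{t,x}(y)=\xi_0(y)$. Since $\xi_x=\xi_0$ at both $y$ and $h^w_{t,x}(y)$, the claim follows.

For the next step, replace $\xi_x$ by $\xi_xH_{1,x}$ and $\psi_x$ by $H_{1,0}^{-1}\psi_xH_{1,x}$. In situation (III) also replace $q$ by $qH_{1,0}$. All hypotheses persist, with $b$ replaced by $(2c+1)b$. In particular, in the cases listed in item (3), property (c) shows that $H_{t,x}$ preserves $f$, and then so does the new $\psi_x$.

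Set $b_i=(2c+1)^{i-1}b$ and $\ep_i=(c+1)(b_1+\dots+b_i)$. Choose $\de$ so that $b\le\de$ implies $\ep_m\le1$. By (\ref{kept}) and induction, after $i$ steps the family is independent of $x$ over the cubes $Q_{2-\ep_i}(w)$ of the first $i$ colours. After $m$ steps it is so everywhere. The required path is the product of the $m$ paths constructed. Item (2) follows from (\ref{kept}).
\end{proof}

\section{Monodromy. Proof of Theorem \ref{thmA}}

\subsection{\sc Proof of item (2).}
Forms of rank one have product leaves, so we assume that $r=2$ or that $\al$ has product leaves, with chart $q$. Consider a family in $I^{h\Ga}$ parametrized by a compact manifold. The size of $\xi_x$ is locally bounded and $\Ga$-periodic in $x$, hence bounded. So is the size of $\psi_x=\xi_0^{-1}\xi_x$.

The maps $p\psi_x-p$ and $\pr_E\,q-p$ take their values in $V$. In the coordinates $(v/R,\la/J)$ they therefore have norm at most $\de$ as soon as $R$ is large, whatever $J$ may be. By Lemma \ref{cubes} we can then choose $J$ so that the coordinates are admissible. Now Proposition \ref{rigid}, in situation (I) or (II), deforms the family within $I^{h\Ga}$ into $I^\Ga$, without moving its members which are already constant. We conclude by (F2).\qed

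\subsection{\sc Gluing with bounded geometry.}
For item (1) the key fact is not available, and the bounds on derivatives take its place. In this subsection $V$ carries the sup norm of the coordinates $v$, and a bar denotes the projection $E\to V$.

A \emph{$V$-family} is a smooth map $\Xi:V\to I$. The group $\Ga$ acts on $V$-families by $(\ga\cdot\Xi)_v=\ga\,\Xi_{v-\bar\ga}\,\ga^{-1}$. Given a sequence $B=(B_0,B_1,\dots)$ with $B_0\ge1$, we say that $\Xi$ has \emph{type} $B$ if $\|\Xi_v\|\le B_0$ and if, for $j\ge1$, the derivatives of order $j$ of $(v,y)\mapsto\Xi_v^{\pm1}(y)$, taken along $V$ and along the leaves, are bounded by $B_j$.

\begin{lemma}\label{flat}
For every $B$ there is a $\Ga$-equivariant operation $\Xi\mapsto\Xi^\flat\in I$ on the $V$-families of type $B$, which sends a constant family to its value and smooth families to smooth families. If $\Xi$ depends on a further variable $x$ and all derivatives of $\Xi^{\pm1}$ in $(x,v,y)$ are bounded, then those of $(\Xi^\flat)^{\pm1}$ in $(x,y)$ are bounded in terms of them.
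\end{lemma}

\begin{proof}
Let $R$ be large, to be fixed at the end. Choose $J$ and the coloured centres by Lemma \ref{cubes}. Say that $\Xi$ is \emph{settled} at $y$ if $\Xi_v(y)$ is independent of $v$ for $|v-\bar p(y)|\le8R$. We modify $\Xi$ one colour at a time, by the same formula near each centre $w$ of that colour.

Fix a bump function $\chi$ on $V\times\R$ which equals $1$ where $|v|\le10$, $|s|\le1$, and is supported where $|v|\le11$, $|s|\le2$. On the leaf $f=s$ put
$$v(t)=v+t\,\chi\Bigl(\frac{v-\bar w}R,\frac{s-\la(w)}J\Bigr)(\bar w-v),\qquad t\in[0,1].$$
Let $b=2B_0$, assume $R\ge5b$, and set $N=\lfloor R/5b\rfloor$, $v_j=v(j/N)$ and $\rho_j=3R-5bj$. For $1\le j\le N$ consider the isotopy
$$\mu_{j,\tau}=\Xi_{v_{j-1}}^{-1}\,\Xi_{v((j-1+\tau)/N)},\qquad\tau\in[0,1],$$
which has size at most $b$. Write $\rho=|\bar p-\bar w|$. Multiply the generating field of $\mu_{j,\tau}$ by a function of $\bar p-\bar w$ which equals $1$ for $\rho\le\rho_j+b$ and $0$ for $\rho\ge\rho_j+2b$, and whose derivatives are bounded in terms of $b$. Let $\nu_j$ be the time-one map. It equals $\mu_{j,1}$ for $\rho\le\rho_j$ and the identity for $\rho\ge\rho_j+2b$. Over $Q_5(w)$ we replace $\Xi_v$ by
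$$\Xi'_v=\Xi_v\,\nu_1\nu_2\cdots\nu_N.$$
Products of consecutive $\mu_{j,1}$ telescope, so they have size at most $b$. It follows that
\begin{equation}\label{shells}
\Xi'_v=\begin{cases}
\Xi_v&\text{where }\rho>\rho_1+2b,\\
\Xi_{v_{j-1}}\nu_j&\text{where }|\rho-\rho_j|<3b,\\
\Xi_{v(1)}&\text{where }\rho<\rho_N.
\end{cases}
\end{equation}
These open sets cover the leaf, and $\rho_N\ge2R$.

By the last line, $\Xi'$ is settled over $Q_1(w)$. If $\Xi$ was settled at $y$, so is $\Xi'$. Indeed, we may assume that $\rho(y)\le3R$. For $|v-\bar p(y)|\le8R$, the whole segment $[v,\bar w]$ is then within $8R$ of $\bar p(y)$. Hence all $\mu_{j,\tau}$ fix $y$, and so do all $\nu_j$.

The derivatives of $v(t)$ with respect to $v$ are bounded independently of $R$ and $J$. Each isotopy $\mu_{j,\tau}$ runs over a parameter segment of length at most $11R/N\le110\,b$. Hence the size of $\nu_j^{\pm1}$ and its derivatives along $V$ and along the leaves are bounded in terms of $B$. By (\ref{shells}), $\Xi'$ has a type $B'$ which \emph{does not depend on $R$ or $J$}.

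We can therefore choose $R$ at the outset larger than ten times each of the sizes that occur in the $m$ steps. The final family, still denoted by $\Xi$, is settled everywhere. Set $\Xi^\flat(y)=\Xi_{\bar p(y)}(y)$. This map agrees with the diffeomorphism $\Xi_v$ where $|\bar p-v|\le8R$, and all sizes are less than $R$. So it is a diffeomorphism, and it belongs to $I$.

The construction commutes with $\Ga$ and does nothing to a constant family. Once $R$ and $J$ are fixed, it consists of a fixed number of compositions, inversions, multiplications by bump functions and integrations over unit time. This gives the remaining assertions.
\end{proof}

\subsection{\sc Proof of item (1).}
Consider a family of uniform sections $\xi$ parametrized by a compact manifold. For $x\in E$ and $t\in[0,1]$ define a $V$-family by
$$\Xi^{x,t}_v(y)=\xi_{(1-t)x+t(v,f(y))}(y).$$
Each $\Xi^{x,t}_v$ maps every leaf diffeomorphically onto the corresponding leaf, so it belongs to $I$. All these families have a common type $B$, and $\Xi^{x+\ga,t}=\ga\cdot\Xi^{x,t}$. By Lemma \ref{flat}, $\xi^t_x=(\Xi^{x,t})^\flat$ is a smooth path of uniform sections. For $t=0$ the family $\Xi^{x,t}$ is constant, so $\xi^0=\xi$. For $t=1$ it does not depend on $x$, so $\xi^1\in I^\Ga$. If $\xi\in I^\Ga$ the path is stationary. We conclude by (F2).\qed

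\section{The splitting phenomenon. Proof of Theorem \ref{thmB}}

\subsection{\sc The fibres of the scanning map.}
The groups $D^\Ga$ and $D^{h\Ga}$ act on the right on $S^\Ga$ and $S^{h\Ga}$.

\begin{lemma}\label{moser}
Let $a$ range over a neighbourhood of $0$ in $\R^k$, to be shrunk if necessary.
\begin{enumerate}
\item A smooth family $F_a$ of primitives of forms in $\Om_u$ can be written $F_0g_a$, where $g_a$ is a smooth family in $D^\Ga$.
\item A smooth family $F_a$ in $S^{h\Ga}$ can be written $F_0g_a$, where $g_a$ is a smooth family in $D^{h\Ga}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a metric lifted from $M$, the field $-(\partial_tF_{ta})\nabla F_{ta}/|\nabla F_{ta}|^2$ is $\Ga$-invariant. Its flow $\mu_{t,a}$ satisfies $F_{ta}\mu_{t,a}=F_0$. Take $g_a=\mu_{1,a}^{-1}$.

(2) Cover $T=E/\Ga$ by small balls $O_1,\dots,O_l$ such that, for $x$ in the preimage of $O_i$, we have $F_{a,x}=F_{0,x}\psi^i_{a,x}$ with $\psi^i$ smooth and equivariant. Let $\beta_i$ be the sum of the first $i$ members of a subordinate partition of unity. The family
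$$\bigl(\psi^i_{\beta_{i-1}(x)a,\,x}\bigr)^{-1}\psi^i_{\beta_i(x)a,\,x}$$
extends by the identity to all $x\in E$, and it carries $F_{\beta_{i-1}(x)a,\,x}$ to $F_{\beta_i(x)a,\,x}$. Let $g_a$ be the product of these $l$ families.
\end{proof}

Item (1) justifies the statements made about $\Om_u^\al$ in the introduction. The lemma also shows that the orbits in $S^\Ga$ and $S^{h\Ga}$ are homogeneous spaces and unions of components. By (F1), the orbit maps are Kan fibrations.

Fix $F\in S^\Ga$ and consider the square
$$\begin{array}{ccc}
D^\Ga&\longrightarrow&D^{h\Ga}\\
\big\downarrow&&\big\downarrow\\
S^\Ga&\longrightarrow&S^{h\Ga}
\end{array}$$
whose vertical maps are $g\mapsto Fg$. Over a point $F'\in S^\Ga$, the two vertical fibres are $I^\Ga$ and $I^{h\Ga}$, where $I=\{g\in D\mid Fg=F'\}$. If $\al$ has product leaves, so has $dF'$, since $F'\in S$. By Theorem \ref{thmA} (2) the two fibres are weakly equivalent; in particular one is empty only if the other is. So the square is homotopy cartesian.

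A point of $\cN(M)$ is a path $\nu_t$ in $D^{h\Ga}$ from the identity to an element $\nu_1\in D^\Ga$. We have shown that
\begin{equation}\label{fibre}
\nu\longmapsto(F\nu_t)_{t\in[0,1]}
\end{equation}
is a weak equivalence from $\cN(M)$ to the homotopy fibre of the scanning map over $F$. This proves item (1) of Theorem \ref{thmB}.

\subsection{\sc Squeezing.}
From now on, $p:\hM\to E$ is the lift of a fibration $M\to T$. Choose a connection for this fibration. Parallel transport along the rays issued from $x\in E$ gives diffeomorphisms
$$e_x:K_x\times E\to\hM,\qquad pe_x(\,\cdot\,,w)=x+w,\qquad K_x=p^{-1}(x),$$
which are smooth and equivariant in $x$. The chart $e_0^{-1}$ shows that $\al$ has product leaves. Choose admissible coordinates, with $z_r=\la/J$. The formula $F\mapsto\bigl((F_xe_x-\la(x))/J\bigr)_x$ identifies $S^{h\Ga}$ with $\Sect(T;\cH_r(K))$.

For $s\in(0,1]$, let $d_{s,x}=e_x(\id\times s)e_x^{-1}$, a lift of the dilation of centre $x$ and ratio $s$. For $F\in S^{h\Ga}$ set
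$$F^s_x=\la(x)+s\bigl(F_x\,d_{s,x}^{-1}-\la(x)\bigr).$$
This family is again equivariant. If $\vp_x$ is a lift of $F_x$, then $d_{s,x}\vp_xd_{s,x}^{-1}$ is a lift of $F^s_x$, of size $s\|\vp_x\|$. To apply Proposition \ref{rigid} we need a lift whose size is bounded on all of $E$.

\begin{lemma}\label{lift}
Let $G$ be the group $\Diff^b(K\times\R^d)$ or its subgroup preserving the last coordinate. Consider a principal $G$-bundle over $\R^k$ whose points are bounded diffeomorphisms onto $K\times\R^d$, with $G$ acting by composition. Suppose that $\R^k$ is covered by finitely many open sets $O_i$, each carrying a smooth section $\vp^i$ of size at most $b$. Then there is a global smooth section of bounded size.
\end{lemma}

\begin{proof}
Start with any global section $\vp$, and choose closed sets $A_i\subset O_i$ which still cover. Over $O_1$ write $\vp=g\vp^1$. Conjugate $g$ by the dilation of $\R^d$ of ratio $\eta$, where $\eta:\R^k\to(0,1]$ is smooth, equals $1$ near the complement of $O_1$, and satisfies $\eta\|g\|\le1$ on $A_1$. Such a function exists because $\|g\|$ is locally bounded. The new section has size at most $1+b$ on $A_1$. Since $\|g\|\le\|\vp\|+b$, its size has nowhere increased by more than $2b$. Repeat this for the other indices.
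\end{proof}

Given a smooth family in $S^{h\Ga}$, apply the lemma to the bundle of its lifts over the product of $E$ with a small ball of parameters. The target $\hM$ is identified with $K\times\R^r$ by $e_0$. The sets $O_i$ come from a finite covering of $T$ by small balls, over which there are equivariant lifts. We obtain, locally in the parameter, a lift of $F$ whose size is bounded independently of $x$.

\subsection{\sc A section of the scanning map.}
Let $\cC$ be the space of paths $(F^s)_{s\in(0,1]}$ in $S^{h\Ga}$ which admit a smooth lift $\vp^s_x$, defined on $(0,1]\times E$, with $\|\vp^s_x\|\le As$ for some constant $A$. A family in $\cC$ is smooth if it locally has such lifts, smooth in the parameter and with a common constant. Let $\cC'\subset\cC$ consist of the paths lying in $S^\Ga$. By the previous subsection, squeezing defines a smooth map $S^{h\Ga}\to\cC$, which is a right inverse to evaluation at $s=1$.

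\begin{lemma}\label{contr}
The inclusion $\cC'\subset\cC$ is a weak equivalence.
\end{lemma}

\begin{proof}
Take a family in $\cC$ parametrized by a compact manifold $P$. Cover $P$ by open sets $O_1,\dots,O_l$ carrying lifts with a common constant $A$. Choose functions $\beta_i:P\to[0,1]$, supported in $O_i$, such that the sets $\beta_i^{-1}(1)$ cover $P$. Replacing $F^s$ by $F^{\eta s}$, with $\eta$ decreasing from $1$, is a deformation which preserves $\cC'$. So we may assume that $A$ is as small as we like.

Over $O_1$, apply Proposition \ref{rigid} in situation (III), with parameters $(a,s)\in O_1\times(0,1]$, to
$$\xi_x=F^s_x,\qquad\psi_x=(\vp^s_0)^{-1}\vp^s_x,\qquad q=e_0^{-1}\vp^s_0,\qquad b=2As.$$
Deform $F$ through $FH_{t\beta_1(a)}$, $t\in[0,1]$. On every $O_i$ the deformed family has the lift $\vp H_{t\beta_1(a)}$, with constant $(2C+1)A$. Members of $\cC'$ do not move, and those with $\beta_1(a)=1$ end in $\cC'$. Repeat this over $O_2,\dots,O_l$, which is possible if $2(2C+1)^lA\le\de$. We conclude by (F2).
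\end{proof}

Passing to singular complexes, the diagram
$$S^{h\Ga}\longrightarrow\cC\overset{\simeq}{\longleftarrow}\cC'\overset{s=1}{\longrightarrow}S^\Ga$$
yields a map $\si:S^{h\Ga}\to S^\Ga$ which is a section of the scanning map up to homotopy. Consider
$$\cN(M)\times S^{h\Ga}\longrightarrow S^\Ga,\qquad(\nu,F)\longmapsto\si(F)\,\nu_1 .$$
Its composite with the scanning map is homotopic to the second projection, by means of the paths $\si(F)\nu_t$. On the homotopy fibres over $F$ it induces the equivalence (\ref{fibre}) for the point $\si(F)$. Hence it is a weak equivalence. This is the splitting stated in item (2).

An element of $\pi_k\cN(M)$ is represented by a disc of sections $\xi\in D^{h\Ga}$ with boundary in $D^\Ga$. The coordinates $z/N$ are admissible for the lattice $N\Ga$. When $N$ is large, the maps $\xi_0^{-1}\xi_x$ have size at most $\de$ in these coordinates. Proposition \ref{rigid}, in situation (I), then deforms the disc into $D^{N\Ga}$ relative to its boundary. This completes the proof of item (2).

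\subsection{\sc Proof of item (3).}
We use the bounded $s$-cobordism theorem \cite{pedersen}: a smooth bounded $h$-cobordism over $\R^k$, of dimension at least $6$ and with bounded fundamental group $\pi$, has an invariant in $\Wh_{1-k}(\pi)$ which vanishes if and only if it has a bounded product structure.

Identify $\hM$ with $K\times V\times\R$ by $e_0$. Let $F$ be a primitive of a form in $\Om_u$. The function $|F-f|$ is less than some constant $b$. The field $\nabla F/|\nabla F|^2$ is lifted from $M$, so its flow moves points a bounded distance in bounded time. Set $L_s=F^{-1}(s)$ and
$$W=\{F\ge0\}\cap\{f\le b\}.$$
This is an $n$-dimensional cobordism from $L_0$ to $K\times V\times\{b\}$, proper over $V$.

To deform $W$ onto $L_0$, flow down inside $\{F\ge0\}$ and compose with the retraction $\{F\ge0\}\to W$ which replaces the coordinate $f$ by $\min(f,b)$. To deform $W$ onto its top, increase the coordinate $f$ inside $\{f\le b\}$ and compose with the retraction $\{f\le b\}\to W$ which flows the points of $\{F<0\}$ up to $L_0$. Both deformations have bounded tracks. So $W$ is a bounded $h$-cobordism over $V\cong\R^{r-1}$, and it has bounded fundamental group $\pi_1K$ because its top does. By hypothesis its invariant vanishes. Hence there is a bounded diffeomorphism $L_0\to K\times V$.

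Thanks to the flow, the bounded diffeomorphisms $L_s\to K\times V$ form a principal bundle over the $s$-line. Choose $\ga\in\Ga$ with $\ell=\la(\ga)>0$. The flow provides a section of bounded size over $(-\ell,\ell)$. Composing it with $\ga^{-j}$ at the source and with the translation by $j\bar\ga$ at the target gives a section of the same size over $(j\ell-\ell,j\ell+\ell)$. Group these intervals into two open sets according to the parity of $j$. Lemma \ref{lift} gives a global section $\vp_s$ of bounded size. Then $\vp(y)=\bigl(\vp_{F(y)}(y),F(y)\bigr)$ belongs to $D$ and $F=f\vp$. The proof of Theorem \ref{thmB} is complete.\qed

\section{The torus. Proof of Theorem \ref{thmC}}

Here $K$ is a point, $r=n$ and $D=\Diff^b(\R^n)$. The stabilizer $G\subset D$ of $f$ is homotopy equivalent to $\Diff^b(\R^{n-1})$. Conjugation by translations identifies $X^{h\Ga}$ with $\Map(T^n,X)$ for $X=G$, $D$ or $S$.

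\subsection{\sc Smoothing theory.}
Let $\Sm(W)$ be the space of smooth structures on a manifold $W$. We use the following classical results, for $d\ne4$; see \cite[Essays II and V]{ks}, \cite{bl} and the survey \cite{survey}.
\begin{itemize}
\item[(S1)] There are homotopy fibre sequences $\Diff(T^d)\to\Top(T^d)\to\Sm(T^d)$ and $\Diff^b(\R^d)\to\Top^b(\R^d)\to\Sm(\R^d)$.
\item[(S2)] If $\dim W=d$, then $\Sm(W)$ is naturally equivalent to the space of lifts to $BO(d)$ of the tangent microbundle. Hence $\Sm(\R^d)\simeq\Top(d)/O(d)$, and $\Sm(T^d)\to\Sm(\R^d)^{h\Z^d}$ is a weak equivalence.
\item[(S3)] The space $\Top(d)/O(d)$ is connected, and it is contractible for $d=3$ \cite{smale}. For $n\ge6$, the space $Y_n$ is $n$-connected and $\Om^nY_n\simeq P(D^{n-1})$; the vanishing of $\pi_nY_n$ is Cerf's theorem \cite{cerf}.
\end{itemize}
Conjugation by dilations contracts $\Top^b(\R^d)$. Therefore
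\begin{equation}\label{bdiff}
B\Diff^b(\R^d)\simeq\Top(d)/O(d)\qquad(d\ne4),
\end{equation}
compatibly with the product by $\R$.

\subsection{\sc Dimension at least six.}
The groups $\Wh_j$ of the trivial group vanish. So Theorem \ref{thmB} gives $\Om_u\simeq\cN(T^n)\times\Map(T^n,S)$. The space $S$ is the homotopy fibre of $BG\to BD$, which is $Y_n$ by (\ref{bdiff}). By (S1) there is a map of homotopy fibre sequences
$$\begin{array}{ccccc}
D^\Ga&\longrightarrow&\Top^b(\R^n)^\Ga&\longrightarrow&\Sm(T^n)\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
D^{h\Ga}&\longrightarrow&\Top^b(\R^n)^{h\Ga}&\longrightarrow&\Sm(\R^n)^{h\Ga}.
\end{array}$$
The right vertical map is an equivalence by (S2), and the middle term of the second row is contractible. Thus
$$\cN(T^n)\simeq\Top^b(\R^n)^\Ga\cong\R^n\times\Top_1(T^n),$$
which gives the stated homotopy type.

Since $Y_n$ is $n$-connected, $\Map(T^n,Y_n)$ is connected. The group $\pi_0\Top_1(T^n)$ is a sum of countably many copies of $\Z/2$ \cite[\S4]{hatcher}. The suspension of $T^n$ is homotopy equivalent to a wedge of spheres, so
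$$\pi_k\Map(T^n,Y_n)\cong\bigoplus_jH^{n-j}(T^n;\pi_{n+k-j}Y_n).$$
(For $k=1$ only the top cell contributes.) Poincar\'e duality and (S3) turn this into the stated formula. Finally, when $n$ is large compared with $k\ge1$, we have $\pi_k\Top_1(T^n)\otimes\Q=0$, while $\pi_kP(D^{n-1})\otimes\Q$ is $\Q$ for $k\equiv3\pmod4$ and zero otherwise \cite{fh}. This gives the rational formula.

\subsection{\sc Dimension four.}
By (\ref{bdiff}) and (S3), $G$ is weakly contractible, and so is $G^{h\Ga}$. By Theorem \ref{thmA} (2), $G^\Ga$ is weakly contractible too. By Lemma \ref{moser}, it is the fibre of the orbit map $D^\Ga\to S^\Ga$, which is a fibration onto a union of components. Since $D^\Ga\cong\R^4\times\Diff_1(T^4)$, the theorem is proved.\qed

\appendix
\section{Proof of the key fact \ref{key}}\label{app}

We prove Proposition \ref{cut} in case (A). Conjugation by $q$ changes sizes by at most $2b$. So it is enough to treat $N=K\times\R^r$ and $p=z$, provided we obtain (b) with the cubes $Q_3$ and $Q_4$ in place of $Q_2$ and $Q_5$. Set $A=7/2$ and let $\pi:\R^r\to Q_A$ be the retraction which truncates each coordinate. We make the isotopy periodic outside $Q_A$, stop it very slowly, and then compress the region where it is stopped.

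\medskip
\noindent{\sc First part: furling.}
Let $k$ be a diffeomorphism of size at most $b$. Fix an index $i$ and use the coordinate $x=(z_i-A)/b$, which $k$ changes by at most $1$. Let $\tau(x)=x+10$. Fix a diffeomorphism $\si$ of the $x$-line which is the identity for $x\le3$ and $\tau$ for $x\ge4$. Then $\si'=\tau\si^{-1}$ is $\tau$ for $x\le3$ and the identity for $x\ge14$. Let these maps act on $N$ through the coordinate $x$, and set
\begin{equation}\label{furl}
k^*=k\,\si'\,k^{-1}\,\si\,k\,\tau^{-1}.
\end{equation}
If $x(y)\le12$, then in computing $k^*(y)$ the map $\si$ acts as the identity and $\si'$ acts as $\tau$. So $k^*(y)=k(y)$. If $x(y)\ge16$, then $\si$ acts as $\tau$ and $\si'$ as the identity. So $k^*(y)=\tau k\tau^{-1}(y)$. Consequently $k^*\tau=\tau k^*$ on $\{6\le x\le12\}$, and there is a unique smooth map $\tilde k$ such that
$$\tilde k=k^*\ \text{ on }\{x\le22\},\qquad\tilde k\tau=\tau\tilde k\ \text{ on }\{x\ge6\}.$$

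The images under $k^*$ of $\{x\le12\}$ and $\{x\ge16\}$ contain $\{x\le11\}$ and $\{x\ge17\}$. So $k^*$ sends $\{12<x<16\}$ into $\{11<x<17\}$. It changes the other coordinates by at most $3b$. Thus $\|\tilde k\|\le5b$. Being a proper local diffeomorphism, $\tilde k$ is a covering. It has one sheet over the points where $x$ is very negative, so it is a diffeomorphism. It depends smoothly on $k$ and $b$, and it is the identity when $k$ is.

The construction is local in the following sense. For $x(y)\le12$ we have $\tilde k(y)=k(y)$. For $x(y)\ge12$, the value $\tilde k(y)$ involves $k^{\pm1}$ only at points where $0\le x\le25$ and where the other coordinates are within $3b$ of those of $y$. If $k$ is the identity over the $b$-neighbourhood of this region, then $\tilde k$ fixes $y$, because $\si'\si\tau^{-1}=\id$. For the same reason, if $k$ preserves $z_r$ there, then $z_r\tilde k(y)=z_r(y)$, even when $i=r$.

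Apply this operation to $k_t$ for each of the $2r$ faces of $Q_A$ in turn, multiplying $b$ by $5$ each time. Periodicity in one direction survives the later operations, on a half-space which is smaller by a bounded multiple of $b$. Indeed, (\ref{furl}) commutes with translations in the other coordinates, and the operation for the opposite face changes nothing on that half-space. We obtain an isotopy $\tilde k_t$ and a constant $c_1=c_1(r)$ such that:
\begin{itemize}
\item[(i)] $\tilde k_0=\id$, $\|\tilde k_t\|\le c_1b$, and $\tilde k_t=k_t$ over $Q_A$;
\item[(ii)] the germ of the isotopy $\tilde k_t$ at any point is a translate of its germ at a point over $Q_{A+c_1b}$;
\item[(iii)] if all $k_t$ are the identity (resp.\ preserve $z_r$) over $Q_{c_1b}(\pi z(y))$, then all $\tilde k_t$ fix $y$ (resp.\ preserve $z_r$ at $y$).
\end{itemize}

\medskip
\noindent{\sc Second part: slow stopping.}
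Let $\beta:\R^r\to[0,1]$ be smooth, equal to $1$ on $Q_1$ and to $0$ outside $Q_2$. For $\La\ge A$ set
$$h'_t(y)=\tilde k_{t\beta(z(y)/\La)}(y).$$
By (ii) and the compactness of $K$, both $\partial_t\tilde k_t$ and the inverse of the differential of $\tilde k_t$ are bounded for a product metric. The differential of $h'_t$ differs from that of $\tilde k_{t\beta}$ by $O(1/\La)$. So $h'_t$ is a local diffeomorphism for all sufficiently large $\La$. It has size at most $c_1b$ and is the identity over the complement of $Q_{2\La}$, so it is a diffeomorphism. With parameters, the lower bound needed for $\La$ is locally bounded, and we take for $\La$ a smooth function exceeding it.

\medskip
\noindent{\sc Third part: compression.}
Choose an increasing $1$-Lipschitz diffeomorphism $\theta$ of $\R$ which is the identity on $[-A,A]$ and sends $[-2\La,2\La]$ into $[-A-b,A+b]$. These conditions are convex, so $\theta$ may be chosen smoothly in $(\La,b)$. Let $\Theta$ act on $N$ by $\theta$ in each coordinate, and set
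$$h_t=\Theta\,h'_t\,\Theta^{-1}.$$
Since $\theta$ is $1$-Lipschitz, $\|h_t\|\le c_1b$, however large $\La$ is. For $b\le1/2$ we have $h_t=k_t$ over $Q_3$, and $h_t=\id$ over the complement of $Q_{A+b}\subset Q_4$. Finally, if $y$ lies over $Q_{A+b}$, then $\pi z(\Theta^{-1}y)=\pi z(y)$ is within $b$ of $z(y)$. So (c) follows from (iii).\qed

\end{document}
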